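\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\title{ACM bundles on intersections of quadrics}
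\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Buchweitz--Greuel--Schreyer rank bound from quadrics to nonsingular complete intersections of any number $c$ of quadrics. If such a variety has dimension $n$ and $\EE$ is a non-split ACM bundle on it, then $\EE$ or one of its first $c-1$ syzygy bundles has rank at least $2^{\lfloor (n-1)/2\rfloor}$. This number is optimal for every $n$ and $c$. The bundle $\EE$ itself has rank at least $2^{\lfloor (n-1)/2\rfloor+1-c}$. No stability or Ulrich condition is assumed. Both bounds come from a divisibility theorem for the leading term of the Betti numbers of an arbitrary module.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Horrocks, a vector bundle on projective space with no intermediate cohomology is a direct sum of line bundles. On other varieties the bundles with no intermediate cohomology, called arithmetically Cohen--Macaulay (ACM), are usually abundant. Casanellas and Hartshorne \cite{CH} showed that a nonsingular cubic surface already carries stable ones of every rank $r\geq 2$, in families of dimension $r^2+1$. Faenzi and Pons-Llopis \cite{FP} later proved that, outside a short list, every ACM variety is of wild representation type.

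In high dimension one expects all these bundles to have very large rank. The model is the nonsingular quadric of dimension $n$, where the indecomposable ACM bundles are the twists of the structure sheaf and of the spinor bundles \cite{Kn}, \cite{BEH}. The latter have rank $2^e$ and $2^{e+1}$ generators, where
$$e=\left\lfloor \frac{n-1}{2}\right\rfloor .$$
Buchweitz, Greuel and Schreyer \cite{BGS} conjectured that $2^e$ is a lower bound for the rank of a non-split ACM bundle on every nonsingular hypersurface of dimension $n$. For bundles of small rank see \cite{MRR}, \cite{Tr}, and, on complete intersections, \cite{BR}.

More is known for Ulrich bundles, the ACM bundles with the largest possible number of generators. Eisenbud and Schreyer \cite{ES} and Jung, Lee and Moon \cite{JLM} determined their ranks on the intersection of two quadrics. Lopez, Raychaudhury and Takahashi \cite{LRT} gave a linear lower bound on hypersurfaces. Dhillon, Ramanathan and Visscher \cite{DRV} used topological $K$-theory to show that the rank of an Ulrich bundle on a complete intersection of fixed multidegree has a divisor that grows exponentially with $n$. These arguments start from the Ulrich condition, which determines the Hilbert polynomial. The Hilbert polynomial of an arbitrary ACM bundle is not determined, and need not even show that the bundle is non-split.

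In this paper we treat all ACM bundles on all nonsingular complete intersections of quadrics. We write $\EE_0=\EE,\EE_1,\EE_2,\dots$ for the successive syzygy bundles of an ACM bundle $\EE$. Our main result is the following; see \ref{main} and \ref{spinor}.

\medskip
\textbf{Theorem.} \textit{Let $X\subset\PP^{n+c}_{\CC}$ be a nonsingular complete intersection of $c\geq 1$ quadrics, of dimension $n\geq 1$. Let $\EE$ be an ACM bundle on $X$ that is not a direct sum of twists of $\OO_X$. Then for $1\leq m\leq c$,
$$\frac{1}{2^{m-1}}\sum_{j=0}^{m-1}\binom{m-1}{j}\rk\EE_j\ \geq\ 2^{\,e+m-c}.$$
In particular $\rk\EE\geq 2^{e+1-c}$, and one of $\EE_0,\dots,\EE_{c-1}$ has rank at least $2^e$. For every $n$ and $c$ there is such a pair $(X,\EE)$ with $\rk\EE_j=2^e$ for all $j$.}
\medskip

For $c=1$ this is the classical bound for quadrics. When $c=o(n)$, it shows that the least rank of a non-split ACM bundle on a nonsingular $n$-dimensional intersection of $c$ quadrics is $2^{n/2-o(n)}$. The proof works equally for non-graded modules over any local complete intersection whose tangent cone is the cone over $X$.

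The theorem falls short of what one would like in two ways. It does not prove the Buchweitz--Greuel--Schreyer conjecture for hypersurfaces of degree at least three. And the bound that is independent of $c$ concerns one of $c$ consecutive syzygies: we have not removed the factor $2^{1-c}$ from the bound for $\EE$ itself, which therefore says nothing when $c>e$.

The main step is a divisibility theorem. The Betti numbers of a module of infinite projective dimension grow like $\lambda\, i^{s-1}/(s-1)!$, and we prove in \ref{div} that $2^{e+1}$ divides the positive integer $\lambda$, whatever the values of $c$ and $s$. The topological argument is the one used for Ulrich bundles in \cite[\S 2]{DRV}. Our contribution is to apply it, not to the given module, but to the linear part of a tail of its resolution. That complex is exact by a theorem of Herzog and Iyengar \cite{HI}, and its Betti numbers cannot cancel in the Grothendieck group.

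Section 2 fixes the notation and the local setting. In section 3 we define $\lambda$ and describe two operations, which lower and raise the complexity of a module. Section 4 contains the divisibility theorem, and section 5 deduces the bounds on the rank. In section 6 we show that the results are sharp in the sense stated above, and apply them to ACM subschemes of codimension two.

\section{Generalities on ACM sheaves}

We work over $\CC$. Let $S=\CC[x_0,\dots,x_{n+c}]$ with $n,c\geq 1$, and let $q_1,\dots,q_c$ be a regular sequence of quadratic forms defining a nonsingular variety $X$ of dimension $n$. Its coordinate ring $R=S/(q_1,\dots,q_c)$ is a Gorenstein domain and a Koszul algebra, with Hilbert series
$$H_R(t)=\frac{(1+t)^c}{(1-t)^{n+1}}.$$
We keep the notation $e=\lfloor (n-1)/2\rfloor$ throughout.

\begin{defi}
A vector bundle $\EE$ on $X$ is \emph{ACM} if $H^i(X,\EE(l))=0$ for $0<i<n$ and all $l\in\ZZ$. It is \emph{split} if it is a direct sum of sheaves $\OO_X(a)$.
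\end{defi}

The functor $\EE\mapsto H^0_*(\EE)=\bigoplus_l H^0(X,\EE(l))$ identifies ACM bundles with graded maximal Cohen--Macaulay (MCM) $R$-modules, and split bundles with free modules; see \cite[\S 2]{CH}.

\begin{defi}
Let $\Omega^jM$ denote the $j$-th syzygy of a module $M$ in its minimal free resolution, with $\Omega^0M=M$. The $j$-th \emph{syzygy bundle} $\EE_j$ of an ACM bundle $\EE$ is the sheaf associated to $\Omega^jH^0_*(\EE)$. It is again ACM. In the notation of \cite{CH}, $\EE_1=\EE^{\sigma}$.
\end{defi}

The grading of $H^0_*(\EE)$ will play no role, so we pass to a local ring. Let $(Q,\nn)$ be a regular local ring with residue field $\CC$ and $\gr_\nn Q=S$. Let $f_1,\dots,f_c\in\nn^2$ have initial forms $q_1,\dots,q_c$, and put
$$A=Q/(f_1,\dots,f_c),\qquad \mm=\nn A.$$
Since the $q_i$ form a regular sequence, so do the $f_i$, and $\gr_\mm A=R$. Thus $A$ is a complete intersection domain of dimension $n+1$ and multiplicity $2^c$. The main example is the localization of $R$ at its irrelevant ideal. Localizing a graded module there changes neither its Betti numbers nor the ranks of its syzygies.

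All modules are finitely generated. For an $A$-module $M$ we write
$$\beta_i(M)=\dim_\CC\Tor_i^A(M,\CC),\qquad P_M(t)=\sum_{i\geq0}\beta_i(M)t^i,$$
and similarly for graded $R$-modules.

\section{Generalities on Betti numbers}

We use three known results on resolutions over complete intersections. The first is the only one that requires the equations to have order two.

\begin{teo}[Herzog--Iyengar {\cite[1.5, 5.10]{HI}}]\label{linear}
Let $M$ be an $A$-module. For all sufficiently large $i_0$, the graded $R$-module $L=\gr_\mm(\Omega^{i_0}M)$ has a linear minimal free resolution
$$\cdots\lra R(-2)^{b_2}\lra R(-1)^{b_1}\lra R^{b_0}\lra L\lra 0,$$
with $b_i=\beta_{i+i_0}(M)$.
\end{teo}

In the language of \cite{HI}, this says that $M$ has finite linearity defect. The displayed complex is the linear part of the resolution of $\Omega^{i_0}M$.

\begin{teo}[Eisenbud {\cite[3.1]{Ei}}]\label{operator}
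Let $F$ be the minimal free resolution of an $A$-module. There is a chain map $\chi\colon F\to F$ of degree $-2$ such that $\chi\colon F_{i+2}\to F_i$ is surjective for all large $i$.
\end{teo}

Before stating the third result we introduce our invariants.

\begin{lema}\label{growth}
Let $M$ have infinite projective dimension, and let $L$ be as in Theorem \ref{linear}. There are an integer $s$ with $1\leq s\leq c$ and a polynomial $g\in\ZZ[t]$ with $g(-1)>0$ such that
\begin{equation}\label{series}
H_L(t)=\frac{g(t)}{(1+t)^s}\,H_R(t).
\end{equation}
For large $i$, the number $\beta_i(M)$ is a polynomial in $i$ with leading term $g(-1)\,i^{s-1}/(s-1)!$.
\end{lema}

\begin{proof}
The linear resolution gives $H_L(t)=P_L(-t)H_R(t)$. On the other hand $H_L(t)=h(t)/(1-t)^{n+1}$ for some $h\in\ZZ[t]$. So $P_L(-t)=h(t)/(1+t)^c$. This is not a polynomial, because the resolution is infinite. Cancelling powers of $1+t$, we get $P_L(-t)=g(t)/(1+t)^s$ with $1\leq s\leq c$, $g\in\ZZ[t]$ and $g(-1)\neq0$. The coefficients of $P_L(t)=g(-t)/(1-t)^s$ are eventually given by a polynomial with the stated leading term. They are positive, so $g(-1)>0$. Shifting the index by $i_0$ does not change the leading term.
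\end{proof}

\begin{defi}
The integer $s$ is the \emph{complexity} $\cx M$. We call the positive integer
$$\lambda(M)=g(-1)=\lim_{i\to\infty}\frac{(s-1)!\,\beta_i(M)}{i^{s-1}}$$
the \emph{Betti multiplicity} of $M$. Both are unchanged when $M$ is replaced by a syzygy.
\end{defi}

\begin{teo}[Avramov \cite{Av}; see also {\cite[2.5]{AB}}]\label{support}
If $\cx M<c$, there is a minimal generator $f$ of the ideal $(f_1,\dots,f_c)$ such that $M$ has finite projective dimension over $Q/(f)$.
\end{teo}

Indeed, the classes of the minimal generators for which this fails form, together with $0$, a closed cone of dimension $\cx M$ in $\CC^c$.

The next two lemmas change the complexity by one while keeping track of $\lambda$ and of the rank. The first construction is a standard device for induction on complexity; compare \cite{AGP}, \cite{Be}.

\begin{lema}\label{down}
Let $M$ be an MCM $A$-module of complexity $s\geq2$. There is an exact sequence of MCM modules
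$$0\lra M\lra K\lra \Omega^1M\lra 0$$
with $\cx K=s-1$ and $\lambda(K)=2\lambda(M)$.
\end{lema}

\begin{proof}
Let $F$ be the minimal resolution of $M$ and let $\chi$ be as in Theorem \ref{operator}. It induces a map $\Omega^2M\to M$. We take the pushout of
$$0\lra\Omega^2M\lra F_1\lra\Omega^1M\lra0$$
along this map. The middle term $K$ is MCM, being an extension of MCM modules. For $i\geq1$ the connecting homomorphism
$$F_{i+2}\otimes\CC=\Tor_{i+1}^A(\Omega^1M,\CC)\lra\Tor_i^A(M,\CC)=F_i\otimes\CC$$
is $\chi\otimes\CC$ up to sign, so it is surjective for large $i$. Hence
$$\beta_i(K)=\beta_{i+1}(M)-\beta_{i-1}(M)$$
for large $i$. By Lemma \ref{growth} this is a polynomial with leading term $2\lambda(M)\,i^{s-2}/(s-2)!$.
\end{proof}

\begin{lema}\label{up}
Let $M$ be a non-free MCM $A$-module of complexity $s<c$. There are an integer $w>0$ and an MCM module $M'$ with
$$\cx M'=s+1,\qquad\lambda(M')=w\,\lambda(M),\qquad\rk M'=\frac w2\,\rk M.$$
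\end{lema}

\begin{proof}
Choose $f$ as in Theorem \ref{support} and put $B=Q/(f)$. Write $f=\sum_{i=1}^l y_iz_i$ with $y_i,z_i\in\nn$. On the exterior algebra of $Q^l$, let $\Phi$ be the sum of multiplication by the vector $(y_i)$ and contraction with the covector $(z_i)$. This is a square matrix of size $w=2^l$ with entries in $\nn$, and $\Phi^2=f\cdot\mathrm{Id}$. Therefore the doubly infinite complex
$$C\colon\quad\cdots\lra B^w\stackrel{\Phi}{\lra}B^w\stackrel{\Phi}{\lra}B^w\lra\cdots$$
is exact. By induction on projective dimension, it stays exact after tensoring with any $B$-module of finite projective dimension. In particular $M\otimes_BC$ is exact.

Let $M'$ be the cokernel of $\Phi$ on $M^w$. We obtain an exact sequence
$$0\lra M'\lra M^w\lra M'\lra0,$$
which gives the rank of $M'$. It also gives
$$\depth M'\geq\min(n+1,\ \depth M'+1),$$
so $M'$ is MCM.

If $F$ is the minimal $A$-free resolution of $M$, then $F\otimes_BC_{\geq0}$ is quasi-isomorphic to $M\otimes_BC_{\geq0}$, and so it is an $A$-free resolution of $M'$. Its differentials have entries in $\mm$. Thus $P_{M'}(t)=wP_M(t)/(1-t)$, which gives $\cx M'$ and $\lambda(M')$.
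\end{proof}

\section{Divisibility of the Betti multiplicity}

The nonsingularity of $X$ is used in the following integrality statement. Its proof follows \cite[2.5--2.7]{DRV}, where the case of an Ulrich bundle is treated.

\begin{prop}\label{integral}
Let $L$ be a graded $R$-module generated in non-negative degrees. There are polynomials $a,b\in\ZZ[t]$ such that
$$H_L(t)=a(t)H_R(t)+\frac{b(t)}{(1-t)^{n-e}}.$$
\end{prop}

\begin{proof}
By the Lefschetz hyperplane theorem the pair $(\PP^{n+c},X)$ is $n$-connected, and $H^{2j}(X,\QQ)=\QQ h^j$ for $2j<n$, where $h$ is the hyperplane class. The space $\PP^e$ is a cell complex of real dimension $2e\leq n-1$. So its linear embedding in $\PP^{n+c}$ is homotopic to a continuous map
$$\varphi\colon\PP^e\lra X.$$
Then $\varphi^*\OO_X(-1)\cong\OO_{\PP^e}(-1)$ as topological bundles, and $\varphi^*$ is injective on $H^{2j}(X,\QQ)$ for $j\leq e$.

Let $\LL$ be the sheaf associated to $L$. Since $X$ is nonsingular, $\LL$ has a finite resolution by vector bundles, and hence a class in topological $K$-theory. The group $K^0(\PP^e)$ is generated by the classes of $\OO(-j)$ for $0\leq j\leq e$. So there are integers $a_0,\dots,a_e$ for which
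$$\xi=[\LL]-\sum_{j=0}^ea_j[\OO_X(-j)]$$
satisfies $\varphi^*\xi=0$. By naturality of the Chern character, $\mathrm{ch}_j(\xi)=0$ in $H^{2j}(X,\QQ)$ for $j\leq e$. The Riemann--Roch theorem now shows that the Euler characteristic of $\xi\otimes\OO_X(l)$ is a polynomial in $l$ of degree at most $n-e-1$.

Put $a(t)=\sum a_jt^j$. For large $l$ this Euler characteristic is the coefficient of $t^l$ in $H_L(t)-a(t)H_R(t)$. That series is an integer polynomial divided by $(1-t)^{n+1}$, and we have just seen that its pole at $t=1$ has order at most $n-e$. So its numerator is divisible by $(1-t)^{e+1}$. The quotient has integer coefficients, because $(1-t)^{e+1}$ has leading coefficient $\pm1$.
\end{proof}

\begin{teo}\label{div}
For every $A$-module $M$ of infinite projective dimension, $2^{e+1}$ divides $\lambda(M)$. In particular $\lambda(M)\geq2^{e+1}$.
\end{teo}

\begin{proof}
Let $L$, $s$ and $g$ be as in Lemma \ref{growth}, and apply Proposition \ref{integral} to $L$. Substituting \eqref{series} and multiplying by $(1-t)^{n+1}$, we find
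$$(1+t)^{c-s}\bigl(g(t)-a(t)(1+t)^s\bigr)=(1-t)^{e+1}b(t).$$
As $1+t$ and $1-t$ are coprime in $\QQ[t]$, the polynomial $(1-t)^{e+1}$ divides $g(t)-a(t)(1+t)^s$ in $\QQ[t]$. As before, it then divides it in $\ZZ[t]$. Thus
$$g(t)=a(t)(1+t)^s+(1-t)^{e+1}b_1(t),\qquad b_1\in\ZZ[t].$$
Since $s\geq1$, setting $t=-1$ gives $\lambda(M)=g(-1)=2^{e+1}b_1(-1)$.
\end{proof}

\begin{rem}
The passage from $M$ to $L$ is needed even when $M$ is graded. Let $N$ be any graded module and $M=N\oplus N(-1)$. Then $H_M/H_R=(1+t)H_N/H_R$, so the pole at $t=-1$ loses one order, while $\lambda(M)=2\lambda(N)$. Taking the linear part puts all the strands of the resolution in the same row, where they contribute with the same sign.
\end{rem}

\begin{rem}\label{general}
Suppose that $n=2e+2$ is even and that every algebraic class in $H^n(X,\QQ)$ is a multiple of $h^{e+1}$. By the Noether--Lefschetz theorem \cite{De}, this holds for very general $X$ when $c\geq3$. Since $(\PP^{n+c},X)$ is $n$-connected, the linear space $\PP^{e+1}$ can also be deformed into $X$. The pullback is injective on algebraic classes of degree $n$, and $\mathrm{ch}_{e+1}(\xi)$ is such a class. So the proofs of \ref{integral} and \ref{div} go through with $e+1$ in place of $e$, and all the lower bounds of Theorem \ref{local} and Corollary \ref{main} are doubled.
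\end{rem}

\section{Ranks of ACM bundles}

To use Theorem \ref{div} we need to bound the Betti multiplicity from above in terms of ranks. The first bound is an asymptotic counterpart of Ulrich's bound on the number of generators \cite[3.1]{CH}.

\begin{prop}\label{upper}
If $M$ is a non-free MCM $A$-module of complexity $s$, then
$$\lambda(M)\leq2^s\rk M.$$
\end{prop}

\begin{proof}
A non-free MCM module has infinite projective dimension, so $s$ and $\lambda(M)$ are defined. We use descending induction on $s$.

Suppose $s=c$. Choose $y_0,\dots,y_n\in\mm$ whose initial forms are a linear system of parameters of $R$. They form a regular sequence on $A$ and on $M$. The ring $\bar A=A/(y_0,\dots,y_n)$ is an artinian complete intersection of length $2^c$ and embedding dimension $c$. By Tate \cite{Ta}, the Poincar\'e series of its residue field is
$$\frac{(1+t)^c}{(1-t^2)^c}=\frac{1}{(1-t)^c}.$$
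The module $\bar M=M\otimes_A\bar A$ has length $2^c\rk M$, and its Betti numbers over $\bar A$ are those of $M$ over $A$. Betti numbers are subadditive along a composition series, so
$$\beta_i(M)\leq2^c\,\rk M\cdot\binom{i+c-1}{c-1}.$$
Comparing leading terms gives $\lambda(M)\leq2^c\rk M$.

If $s<c$, take $M'$ as in Lemma \ref{up}. By induction
$$w\,\lambda(M)=\lambda(M')\leq2^{s+1}\rk M'=2^sw\,\rk M,$$
and we divide by $w$.
\end{proof}

For $m\geq1$ let
$$\rho_m(M)=\frac1{2^{m-1}}\sum_{j=0}^{m-1}\binom{m-1}{j}\rk\Omega^jM.$$
This is a weighted mean of the ranks of $\Omega^0M,\dots,\Omega^{m-1}M$. By Pascal's rule,
\begin{equation}\label{pascal}
2\rho_{m}(M)=\rho_{m-1}(M)+\rho_{m-1}(\Omega^1M)\qquad(m\geq2).
\end{equation}

\begin{teo}\label{local}
Let $M$ be a non-free MCM $A$-module of complexity $s$. Then:
\begin{itemize}
\item[a)] $\rho_m(M)\geq2^{m-s-1}\lambda(M)\geq2^{e+m-s}$ for $1\leq m\leq s$;
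\item[b)] $\rho_m(M)\geq\lambda(M)/2\geq2^e$ for $m\geq s$.
\end{itemize}
\end{teo}

\begin{proof}
In both statements the second inequality is Theorem \ref{div}. We prove the first by induction on $m$, for all modules at once.

a) The case $m=1$ is Proposition \ref{upper}. Let $2\leq m\leq s$ and take $K$ as in Lemma \ref{down}. By the horseshoe lemma, the direct sum of $\Omega^jK$ and a free module is an extension of $\Omega^{j+1}M$ by $\Omega^jM$. Hence
$$\rk\Omega^jK\leq\rk\Omega^jM+\rk\Omega^{j+1}M$$
for all $j\geq0$. Now \eqref{pascal} and the induction hypothesis for $K$ give
$$2\rho_m(M)\geq\rho_{m-1}(K)\geq2^{(m-1)-(s-1)-1}\cdot2\lambda(M)=2^{m-s}\lambda(M).$$

b) The case $m=s$ is contained in a). For $m>s$ we use \eqref{pascal}, since $\Omega^1M$ is a non-free MCM module with the same complexity and Betti multiplicity as $M$.
\end{proof}

We can now prove the inequalities stated in the introduction. Let $\mu(\EE)$ be the minimal number of generators of $H^0_*(\EE)$.

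\begin{cor}\label{main}
Let $\EE$ be a non-split ACM bundle on $X$. Then for $1\leq m\leq c$,
$$\frac{1}{2^{m-1}}\sum_{j=0}^{m-1}\binom{m-1}{j}\rk\EE_j\geq2^{\,e+m-c}$$
and
$$\frac{1}{2^{m-1}}\sum_{j=0}^{m-1}\binom{m-1}{j}\mu(\EE_j)\geq2^{\,e+1+m-c}.$$
In particular:
\begin{itemize}
\item[a)] $\rk\EE\geq2^{e+1-c}$;
\item[b)] one of $\EE_0,\dots,\EE_{c-1}$ has rank at least $2^e$, and one of them has at least $2^{e+1}$ minimal generators.
\end{itemize}
\end{cor}

\begin{proof}
Let $M$ be the localization of $H^0_*(\EE)$ at the irrelevant ideal, and let $s\leq c$ be its complexity. Theorem \ref{local} gives
$$\rho_m(M)\geq2^{e+\min(m-s,\,0)}\geq2^{e+m-c},$$
which is the first inequality. For the second, add the first inequality for $\EE$ and for $\EE_1$, and use $\mu(\EE_j)=\rk\EE_j+\rk\EE_{j+1}$. Statements a) and b) follow from the cases $m=1$ and $m=c$.
\end{proof}

\section{Examples and ACM subschemes}

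We first note that one can add quadrics without changing the dimension. Let $X'\subset\PP^{n+s}$ be a nonsingular complete intersection of $s<c$ quadrics, with coordinate ring $R'$. The cone over $X'$ in $\PP^{n+c}$ is nonsingular away from its vertex $\PP^{c-s-1}$. We cut it with $c-s$ general quadrics. Their intersection misses the vertex, so by Bertini's theorem we get a nonsingular $X$ of dimension $n$. The new quadrics form a regular sequence modulo the irrelevant ideal of $R'$, so $R$ is finite and flat over $R'$. Hence $-\otimes_{R'}R$ preserves minimal resolutions, ranks and the MCM property.

\begin{ex}\label{spinor}
Let $X'$ be a nonsingular quadric of dimension $n$, and let $\EE$ be the pullback to $X$ of a spinor bundle. Each syzygy bundle of a spinor bundle is a twist of a spinor bundle. So $\rk\EE_j=2^e$ and $\mu(\EE_j)=2^{e+1}$ for all $j$. Thus both numbers in Corollary \ref{main} b) are optimal for every $n$ and $c$. This completes the proof of the Theorem in the introduction.
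\end{ex}

\begin{ex}
Theorem \ref{div} is optimal in every complexity $s$. Let $\Lambda\subset\PP^{n+s}$ be a linear space of dimension $\lfloor n/2\rfloor$, and hence of codimension $s+e+1$. Let $X'$ be the intersection of $s$ general quadrics containing $\Lambda$. It is nonsingular away from $\Lambda$ by Bertini's theorem. Along $\Lambda$ the Jacobian matrix is a general $s\times(s+e+1)$ matrix of linear forms. Such a matrix drops rank in codimension $e+2>\dim\Lambda$, so $X'$ is nonsingular.

Tate's resolution \cite{Ta} of the coordinate ring of $\Lambda$ over $R'$ is minimal, with Poincar\'e series
$$\frac{(1+t)^{s+e+1}}{(1-t^2)^s}=\frac{(1+t)^{e+1}}{(1-t)^s}.$$
So this module has complexity $s$ and Betti multiplicity exactly $2^{e+1}$. Its high syzygies are MCM modules with the same invariants, and they can be pulled back to any codimension $c\geq s$.
\end{ex}

\begin{ex}
Let $\EE$ be an Ulrich bundle of rank $r$ on $X$. The artinian reduction of $H^0_*(\EE)$ is a direct sum of $2^cr$ copies of the residue field. So the complexity is $c$ and $\lambda=2^cr$, and equality holds in Proposition \ref{upper}. Theorem \ref{div} says that $2^{e+1}$ divides $2^cr$.

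For $c=2$ we recover the facts that $r$ is an integer multiple of $2^{g-2}$ when $n=2g-1$ \cite{ES}, and of $2^{g-3}$ when $n=2g-2$ \cite{JLM}. In both cases those papers show that the least rank of an Ulrich bundle is $2^e$, which is twice the bound of Corollary \ref{main} a). We know no non-split ACM bundle of rank less than $2^e$ on any nonsingular complete intersection of quadrics.
\end{ex}

Finally we translate the bound into a statement on subschemes, using the correspondence between ACM bundles and ACM subschemes of codimension two that appears in \cite[\S\S 4, 6]{CH}. Recall that the Cohen--Macaulay type of an ACM scheme is the minimal number of generators of its canonical module.

\begin{cor}
Assume $n\geq2$. Let $Z\subset X$ be an ACM subscheme of codimension two and Cohen--Macaulay type $\tau$, with $\tau+1<2^{e+1-c}$. Then $Z=X\cap Y$ for an ACM subscheme $Y\subset\PP^{n+c}$ of codimension two. In particular $2^c$ divides $\deg Z$.
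\end{cor}

\begin{proof}
Let $I\subset R$ be the saturated ideal of $Z$. Then $\Ext^i_R(I,R)=0$ for $i\geq2$, and $\Ext^1_R(I,R)\cong\Ext^2_R(R/I,R)$ is a twist of the canonical module of $Z$. Its $\tau$ generators define an extension
$$0\lra G\lra N\lra I\lra0,$$
with $G$ graded free of rank $\tau$, such that $\Ext^i_R(N,R)=0$ for all $i>0$. So $N$ is MCM of rank $\tau+1$, and it is free by Corollary \ref{main} a).

By the Hilbert--Burch theorem, $I$ is generated by the maximal minors of the matrix of $G\to N$. Lift this matrix to a homogeneous matrix over $S$, and let $Y$ be defined by its maximal minors. Then $Y\cap X=Z$. The codimension of $Y$ is at most two by the determinantal bound, and at least two because $Y\cap X$ has codimension two in $X$. Hence $Y$ is ACM of codimension two. As $X$ and $Y$ are ACM and meet properly, $\deg Z=2^c\deg Y$.
\end{proof}

\end{document}
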